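\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{col}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{fact}[thrm]{Proposition}
\newtheorem{question}[thrm]{Question}

\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\rest}{\upharpoonright}

\title[A topological classification of spaces $C_p(X)$]{A topological classification of $C_p(X)$ for zero-dimensional Borel $X$ and of $C_p(X)^{\NN}$ for analytic $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be nondiscrete zero-dimensional Borel spaces. We prove that $C_p(X)$ and $C_p(Y)$ are homeomorphic if and only if each of $X$, $Y$ is a countable union of closed sets which embed as closed sets in the other. The same condition classifies the countable powers $C_p(X)^{\NN}$ for all nondiscrete analytic spaces $X$. We also find all metrizable spaces whose function space is homeomorphic to that of a cube, the Hilbert cube, the Cantor set, the irrationals or $\RR^\NN$.
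\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$, we write $C_p(X)$ for the space of continuous functions from $X$ to $\RR$ with the pointwise topology. Two spaces are \emph{$t$-equivalent} if their function spaces are homeomorphic. A basic problem in the programme of A.V.\ Arhangel'skii is to classify the spaces $C_p(X)$ topologically, that is, to tell from $X$ and $Y$ whether they are $t$-equivalent, cf.\ \cite{A1}, \cite{A2}, \cite{M2}. We solve this problem for zero-dimensional Borel spaces and, after passing to countable powers of the function spaces, for all analytic spaces.

For linear and uniform homeomorphisms there are classification theorems concerning polyhedra, cubes and several classes of zero-dimensional spaces, see \cite{P}, \cite{V}, \cite{BG}, \cite{Go}, \cite{GKM}. Much less is known about arbitrary homeomorphisms. Gul'ko and Khmyleva \cite{GK} showed that $\RR$ is $t$-equivalent to $[0,1]$. Dobrowolski, Gul'ko and Mogilski \cite{DGM}, and Cauty \cite{C1}, proved that all countable nondiscrete metrizable spaces are $t$-equivalent. Their method, the theory of absorbing sets, requires metrizable function spaces. For uncountable $X$ it has been applied to the weaker topology of convergence on a countable dense set \cite{DM}. Necessary conditions for $t$-equivalence were found by Okunev \cite{O}, Cauty \cite{C2} and Marciszewski \cite{M1}, and the recent papers \cite{KK}, \cite{KM2} separate the spaces $C_p(X)$ from Banach spaces with the weak topology. As far as we know, it has not been decided even whether $\QQ\times 2^\omega$ is $t$-equivalent to the Cantor set $2^\omega$, or $\QQ\times[0,1]$ to $[0,1]$.

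Let us write $X\preceq Y$ if $X$ is a countable union of closed sets, each homeomorphic to a closed subset of $Y$, and $X\equiv Y$ if $X\preceq Y\preceq X$. Let $S=\{0\}\cup\{1/j:j\in\NN\}$, and let $\PP$ be the space of irrationals. Our main result is the following.

\begin{thrm}\label{main}
Let $X$ and $Y$ be nonempty separable metrizable spaces.
\begin{enumerate}
\item[(a)] If $X$ and $Y$ are nondiscrete, zero-dimensional and Borel, then $C_p(X)$ is homeomorphic to $C_p(Y)$ if and only if $X\equiv Y$.
\item[(b)] If $X$ and $Y$ are nondiscrete and analytic, then $C_p(X)^\NN$ is homeomorphic to $C_p(Y)^\NN$ if and only if $X\equiv Y$.
\item[(c)] In general, $C_p(X\times S)$ is homeomorphic to $C_p(Y\times S)$ if and only if $X\equiv Y$.
\end{enumerate}
\end{thrm}

Part (a) will be proved for all nondiscrete analytic spaces which are repetitive in the sense of Section 3. This yields complete descriptions of several classical $t$-equivalence classes.

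\begin{col}\label{models}
A metrizable space $X$ is $t$-equivalent to
\begin{enumerate}
\item[(i)] $2^\omega$ if and only if it is uncountable, $\sigma$-compact and zero-dimensional;
\item[(ii)] $[0,1]^n$, $n\in\NN$, if and only if it contains a copy of $[0,1]^n$ and is a countable union of compact sets embeddable in $\RR^n$;
\item[(iii)] $[0,1]^\NN$ if and only if it is $\sigma$-compact and contains a copy of $[0,1]^\NN$;
\item[(iv)] $\PP$ if and only if it is zero-dimensional, is not $\sigma$-compact, and is a countable union of closed Polish subspaces;
\item[(v)] $\RR^\NN$ if and only if it contains a closed copy of $\RR^\NN$ and is a countable union of closed Polish subspaces.
\end{enumerate}
\end{col}

We do not classify $C_p(X)$ for all separable metrizable $X$, and the relation $\equiv$ cannot do so. Indeed, Krupski and Marciszewski \cite{KM} proved that a rigid Bernstein set $B$ is not $t$-equivalent to $B\oplus B$, while $B\equiv B\oplus B$.

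Our starting point is the principle on which their proof rests (\cite[Theorem 2.1]{KM}, cf.\ \cite{M1}): on each of countably many $G_\delta$-sets, the values of a homeomorphism of function spaces are controlled by finitely many continuous point maps. By isolating one controlling point at a time we obtain closed sets instead, and this gives the necessity of $X\equiv Y$. (A related necessary condition, the equality of dimensions, was announced in the preprint \cite{K}, which we do not use.) Most of our work goes into reversing the principle: we prescribe the point maps and build a homeomorphism which they control. The outcome is Theorem \ref{factor}, a counterpart for nonmetrizable function spaces of Toru\'nczyk's theorem on retracts as factors \cite{T}.

Section 2 fixes notation and proves the necessity. Section 3 deals with repetitive spaces. Theorem \ref{main} and Corollary \ref{models} are proved in Section 4, and Section 5 collects further consequences and questions.

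\section{Preliminaries}

Unless stated otherwise, $X$, $Y$, $Z$ are nonempty separable metrizable spaces. Such a space is Borel if it is a Borel subset of a Polish space, and analytic if it is a continuous image of $\PP$. We put $\NN=\{1,2,\dots\}$ and $r^+=\max(r,0)$. The signs $\approx$ and $\cong$ mean ``homeomorphic'' and ``linearly homeomorphic''. Local finiteness always refers to indexed families. Let $\sigma\subseteq\RR^\NN$ be the subspace of finitely supported sequences, and let $T$ be the same set with the norm of $\ell_2$.

We shall use two known theorems.

\begin{thrm}[Dugundji \cite{D}]\label{dug}
If $K\subseteq X$ is closed and nonempty, there is a linear extension operator $E:C_p(K)\to C_p(X)$ such that each $E(f)(x)$ is a convex combination of finitely many values of $f$, with points and coefficients depending only on $x$. In particular, $E$ is continuous and
$$C_p(X)\cong C_p(K)\times\{f\in C_p(X):f\rest K=0\}.$$
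\end{thrm}

\begin{thrm}\label{countable}
$C_p(S)\approx\sigma^\NN$ \textup{(\cite{DGM}, \cite{C1})}, and $T\approx\sigma$ \textup{(see \cite[Ch.\ VIII]{BP})}.
\end{thrm}

A \emph{box} in $C_p(Y)$ is a set given by finitely many conditions $f(y_i)\in J_i$, where the points $y_i$ are distinct and the $J_i$ are nonempty open intervals with rational ends. Let $\lambda:C_p(Y)\to\RR$ be continuous. We call $y_0\in Y$ \emph{essential} for $\lambda$ if there are rationals $\alpha<\beta$ and boxes $W,W'$, with the same points $y_0,\dots,y_p$ and the same intervals at $y_1,\dots,y_p$, such that $\lambda\leq\alpha$ on $W$ and $\lambda\geq\beta$ on $W'$. The set of essential points is denoted by $\ess\lambda$.

\begin{lemma}\label{ess1}
The function $\lambda$ is continuous in the topology of pointwise convergence on $\ess\lambda$.
\end{lemma}

\begin{proof}
Let $\alpha$ be rational, let $\lambda\leq\alpha$ on the box given by $f(y_i)\in J_i$, $0\leq i\leq p$, and let $y_0\notin\ess\lambda$. We claim that the inequality survives the removal of the condition at $y_0$.

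Otherwise there are a function $g$ satisfying the remaining conditions and a rational $\beta$ with $\alpha<\beta<\lambda(g)$. Take a box $W'\ni g$ on which $\lambda\geq\beta$. We may assume that its points include $y_0,\dots,y_p$ and that its interval at $y_i$ lies in $J_i$ for $1\leq i\leq p$. Replacing its interval at $y_0$ by $J_0$, we get a box on which $\lambda\leq\alpha$. So $y_0$ is essential, a contradiction.

The same argument applies to rational lower bounds. Hence, from any box on which $\lambda$ stays between two given rationals, we can remove the inessential points one by one.
\end{proof}

For a continuous map $\Psi:C_p(Y)\to C_p(X)$ and $x\in X$ we put $\Psi_x(f)=\Psi(f)(x)$.

\begin{lemma}\label{ess2}
The set $\{(x,y):y\in\ess\Psi_x\}$ is covered by the graphs of countably many continuous maps from closed subsets of $X$ into $Y$.
\end{lemma}

\begin{proof}
Fix a countable base of $Y$. Consider members $U_0,\dots,U_p$ of this base with disjoint closures, rationals $c_1,\dots,c_p$ and $\alpha<\beta$, and nonempty open intervals $J,J'$ with rational ends. Let $G$ be the set of all $(x,y)\in X\times\overline{U_0}$ such that
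$$f(y)\in J\Rightarrow\Psi(f)(x)\leq\alpha,\qquad f(y)\in J'\Rightarrow\Psi(f)(x)\geq\beta$$
for every $f\in C_p(Y)$ equal to $c_i$ on $\overline{U_i}$, $1\leq i\leq p$. There are countably many such sets $G$. They are closed, and they cover all pairs $(x,y)$ with $y\in\ess\Psi_x$.

Let $(x_n,y_n)\in G$ and $x_n\to x$. If $(y_n)$ does not converge, it has two subsequences whose ranges have disjoint closures. Take $f$ equal to $c_i$ on $\overline{U_i}$, $1\leq i\leq p$, and sending these two closures into $J$ and $J'$, respectively. Then $\beta\leq\Psi(f)(x)\leq\alpha$, which is absurd. So $(y_n)$ converges. Since $G$ is closed, it follows that $G$ is the graph of a continuous map with closed domain.
\end{proof}

\begin{fact}\label{necessity}
If $C_p(X)$ is homeomorphic to a retract of $C_p(Y)$, then $X\preceq Y$.
\end{fact}

\begin{proof}
Let $\Phi:C_p(X)\to C_p(Y)$ and $\Psi:C_p(Y)\to C_p(X)$ be continuous maps with $\Psi\circ\Phi=\mathrm{id}$. By Lemma \ref{ess1}, the evaluation $f\mapsto f(x)=\Psi_x(\Phi(f))$ is continuous in the topology of pointwise convergence on $\bigcup\{\ess\Phi_y:y\in\ess\Psi_x\}$. So $x$ belongs to this union.

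Let $s_i$ and $t_k$ be the maps given by Lemma \ref{ess2} for $\Psi$ and for $\Phi$. We have shown that the closed sets $\{x:t_k(s_i(x))\text{ is defined and equals }x\}$ cover $X$. The map $s_i$ takes such a set homeomorphically onto the closed set $\{y:s_i(t_k(y))\text{ is defined and equals }y\}$.
\end{proof}

\section{Repetitive spaces}

We call $Y$ \emph{repetitive} if there are closed sets $Y_{n,k}\subseteq Y$ and pairwise disjoint open sets $V_{n,k}\subseteq Y$, $n,k\in\NN$, such that $Y=\bigcup_kY_{n,k}$ for each $n$, and each $Y_{n,k}$ is homeomorphic to a closed subset of $Y$ contained in $V_{n,k}$. Clearly, all products $X\times\NN$ and $X\times S$ and all countably infinite spaces are repetitive.

We call $Y$ \emph{admissible} if, for some $Z$, it contains a closed copy of $Z\times S$ and is a continuous image of a closed subset of $Z\times2^\omega\times\NN$.

\begin{lemma}\label{admissible}
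All products $X\times S$ and all nondiscrete analytic spaces are admissible.
\end{lemma}

\begin{proof}
For $X\times S$ take $Z=X$. For a nondiscrete $\sigma$-compact space take a singleton. An analytic space which is not $\sigma$-compact contains a closed copy of $\PP\approx\PP\times S$ by the Hurewicz theorem \cite[Theorem 21.18]{Ke}, and we take $Z=\PP$.
\end{proof}

A nonempty space $M$ is \emph{self-similar} if each of its nonempty open subsets contains a copy of $M$ closed in $M$. An \emph{antichain} is a family of spaces none of which has a closed copy in another.

\begin{lemma}\label{selfsimilar}
Let $\mathcal M$ be a family of infinite self-similar spaces which have closed copies in $Y$, and suppose that $\mathcal M$ contains no infinite antichain. If $Y$ is a countable union of closed sets, each having a closed copy in a member of $\mathcal M$, then $Y$ is repetitive.
\end{lemma}

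\begin{proof}
All copies in $Y$ will be closed in $Y$. Call an open set \emph{full} if it contains a copy of every member of $\mathcal M$. By induction, it suffices to show that for every full $U$ and every $M\in\mathcal M$ there is an open $V\subseteq U$ such that $V$ contains a copy of $M$ and $U\setminus\overline V$ is full.

Choose open sets $V_1,V_2,\ldots\subseteq U$ with disjoint closures, all meeting a fixed copy of $M$ in $U$. Each of them contains a copy of $M$. Suppose that, for every $i$, some $M_i\in\mathcal M$ has no copy in $U\setminus\overline{V_i}$. By self-similarity, a copy of $M_i$ in $U$ must lie in $\overline{V_i}$, hence in $U\setminus\overline{V_k}$ for all $k\neq i$. So $M_k$ has no closed copy in $M_i$, and the spaces $M_i$ form an infinite antichain, a contradiction.
\end{proof}

The next theorem says that Borel sets are well-quasi-ordered by one-to-one Wadge reducibility. It is needed only for Corollary \ref{borel}.

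\begin{thrm}[van Engelen, Miller, Steel \cite{EMS}]\label{wqo}
For every sequence $(B_n)$ of Borel subsets of $2^\omega$ there are $m<n$ and a continuous injection $f:2^\omega\to2^\omega$ with $B_m=f^{-1}(B_n)$.
\end{thrm}

\begin{col}\label{borel}
Every infinite zero-dimensional Borel space $Y$ is repetitive.
\end{col}

\begin{proof}
We may assume that $Y$ is uncountable. By Theorem \ref{wqo}, closed embeddability of zero-dimensional Borel spaces admits neither infinite antichains nor infinite strictly decreasing sequences. Thus, among the nonempty relatively clopen subsets of a nonempty closed set $F\subseteq Y$, there is a minimal one, and it is self-similar.

Let $U$ be the largest open set which can be covered by countably many closed self-similar subsets of $Y$. Then $U=Y$, since otherwise we could add to $U$ a self-similar relatively clopen subset of $Y\setminus U$. Finite self-similar spaces are singletons. So Lemma \ref{selfsimilar} applies to the family of infinite members of our countable cover.
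\end{proof}

\section{Proof of Theorem \ref{main}}

The homeomorphisms will come from the following factor theorem.

\begin{thrm}\label{factor}
If $Y$ is admissible and repetitive and $X\preceq Y$, then $C_p(X)\times C_p(Y)\approx C_p(Y)$.
\end{thrm}

We shall find infinitely many independent parts of $C_p(Y)$, each able to store a function on $X$ together with its own previous content. A function will be passed along these parts, and a finitely supported sequence will force it to be stored after finitely many steps. To make the inverse map continuous, we first replace $C_p(X)$ by a cone whose vertex has a countable base.

\subsection{The setting}

Let $Z$ witness that $Y$ is admissible, and put $Y'=Y\oplus(Z\times S)$. Let $\Sigma$ be the subspace of the product $(T^2)^\NN$ consisting of the finitely supported sequences. By Theorem \ref{countable}, there is a homeomorphism $T^2\to\sigma$ preserving $0$, so $\Sigma\approx\sigma$.

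Let $R\subseteq C_p(Z)^\NN$ consist of the sequences $(w_j)$ such that, for each $\varepsilon>0$, the sets $\{z:|w_j(z)|>\varepsilon\}$ form a locally finite family. These sequences correspond to the continuous functions on $Z\times S$ vanishing on $Z\times\{0\}$. Reindexing gives $C_p(Z\times S)\cong C_p(Z)\times R\cong R\cong R\times R$. The sequences of constant functions form a linear factor of $R$ isomorphic to $C_p(S)$, so $R\approx R\times\Sigma$ by Theorem \ref{countable}. Since $R$ is a factor of $C_p(Y)$, we get
\begin{equation}\label{reserve}
C_p(Y)\approx\Sigma\times C_p(Y').
\end{equation}

We may replace $X$ by $(X\oplus Y')\times\NN$. Indeed, the new space is still $\preceq Y$, and its function space is unchanged when multiplied by the old one. Put $A=C_p(X)$. Now
\begin{equation}\label{absorb}
A\cong A^\NN\cong A\times A\cong A\times L\quad\text{for every linear factor $L$ of }C_p(Y').
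\end{equation}

Split $\NN$ into infinitely many infinite classes. List the closed sets witnessing $X\preceq Y$ as $C_1,C_2,\dots$, so that each occurs infinitely often in every class, and let $g_n:C_n\to Y$ be closed embeddings. Enumerate the nonempty sets $g_n^{-1}(Y_{n,k})$ by a single index $j\in\NN$. We obtain nonempty closed sets $X_j\subseteq X$, closed embeddings $h_j:X_j\to Y$, pairwise disjoint open sets $V_j\supseteq h_j(X_j)$ in $Y$, and a partition $\NN=\bigcup_kI_k$ such that, for every $k$,
\begin{equation}\label{often}
\text{each $x\in X$ belongs to $X_j$ for infinitely many }j\in I_k.
\end{equation}

Put $W_j=V_j\oplus(Z\times\{1/j\})\subseteq Y'$ and, for $I\subseteq\NN$,
$$L_I=\Big\{u\in C_p(Y'):u=0\text{ outside }\bigcup_{j\in I}W_j\Big\}.$$
By Theorem \ref{dug}, $L_I$ is a linear factor of $C_p(Y')$. We call $u\rest W_j$ the \emph{$j$-th block} of $u$. Multiplying the blocks of $u\in L_I$ by a bounded sequence of scalars gives again an element of $L_I$, and convergence in $L_I$ means convergence of every block.

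Until Subsection \ref{end}, $I$ is either $\NN$ or one of the sets $I_k$, $L=L_I$, and $j$ runs through $I$. Let $E_j:C_p(X_j)\to A$ be as in Theorem \ref{dug}. Extending $f\circ h_j^{-1}$ in the same way and multiplying by a Urysohn function, we get a continuous linear map $F_j:C_p(X_j)\to L$ such that $F_j(f)\circ h_j=f$, $F_j(f)=0$ outside $V_j$, and $|F_j(f)|\leq\sup|f|$. Each value $F_j(f)(y)$ is a fixed linear combination of finitely many values of $f$.

\subsection{Two cones}

Consider the subspace
$$\Gamma=\{(t,a)\in T\times A:t\neq0\text{ or }a=0\}$$
of $T\times A$, with vertex $v=(0,0)$. For $p=(t,a)\in\Gamma$ put $|p|=\|t\|$. Let $\hG$ be the same set with the topology changed only at $v$, where the sets $\{p:|p|<\varepsilon\}$ form a base.

The first lemma is Bessaga's method of deleting a point \cite{Be}, with a parameter. A family of homeomorphisms will be called \emph{continuous} if the maps and their inverses are jointly continuous in the parameter and the argument.

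\begin{lemma}\label{delete}
There is a continuous family of homeomorphisms $\beta_s:\Gamma\to T\times A$, $s>0$, of the form $\beta_s(t,a)=(t',a)$, where $\|t'-t\|\leq s$, and $t'=t$ if $a=0$.
\end{lemma}

\begin{proof}
Define $\gamma:[0,\infty)\to\ell_2$ by $\gamma(r)=(2^{-n}(2^{-n}-r)^+)_{n\in\NN}$. This is a strict contraction, $\|\gamma(r)\|\leq1$, and $\gamma(r)\in T$ exactly when $r>0$. Hence $b(t)=t+\gamma(\|t\|)$ is a homeomorphism of $\ell_2$ taking $T\setminus\{0\}$ onto $T$. Let $b_\eta(t)=\eta b(t/\eta)$ for $\eta>0$, and $b_0=\mathrm{id}$. As $b_\eta$ moves points by at most $\eta$, this is a continuous family of homeomorphisms of $\ell_2$.

Let $\{d_n:n\in\NN\}$ be dense in $X$ and let $\nu(a)=\sum_n2^{-n}\min(1,|a(d_n)|)$. Then $\nu$ is continuous and vanishes only at $0$. Put $\beta_s(t,a)=(b_{s\nu(a)}(t),a)$.
\end{proof}

In the next lemma the maps $h_j$ become controlling maps: near the vertex, a bound on $u(h_j(x))$ will force a bound on the value at $x$.

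\begin{lemma}\label{cone}
There is a homeomorphism $\kappa:\hG\times L\to\Gamma\times L$ which preserves the coordinate $t$ and fixes all points $((t,0),u)$. The same holds with $A$ in place of $L$.
\end{lemma}

\begin{proof}
For $r\in\RR$ and $q>0$ let
$$\psi_j(r,q)=r-\sgn(r)(1-1/q)(|r|-1/j)^+.$$
Thus $\psi_j(\cdot,q)$ fixes $[-1/j,1/j]$, divides $(|r|-1/j)^+$ by $q$, and has inverse $\psi_j(\cdot,1/q)$. For $s>0$ and $(a,u)\in A\times L$ define $q\in C_p(X_j)$ and $P^s_j(a,u)=(a^*,u^*)$ by
\begin{gather*}
q(x)=1+(1/s-j)^+\,(|a(x)|-1/j)^+\,e^{-u(h_j(x))},\\
a^*=\psi_j(a,E_j(q)),\qquad u^*=u-F_j(\log q).
\end{gather*}
On $X_j$, this map divides $(|a|-1/j)^+$ by $q$ and multiplies $e^{-u\circ h_j}$ by $q$, so it leaves $q$ unchanged. The map $(a,u)\mapsto(\psi_j(a,1/E_j(q)),u+F_j(\log q))$ also leaves $q$ unchanged, and is therefore its inverse. Hence $(P^s_j)_{s>0}$ is a continuous family of homeomorphisms of $A\times L$. Moreover:
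\begin{enumerate}
\item[(i)] $P^s_j$ is the identity for $s\geq1/j$, and it changes no block of $u$ other than the $j$-th;
\item[(ii)] $|a^*|\leq|a|$;
\item[(iii)] if $|a(x)|\leq1/j$ or $|a^*(x)|\leq1/j$, then $a^*(x)=a(x)$, and also $q(x)=1$ when $x\in X_j$;
\item[(iv)] if $x\in X_j$ and $s<1/j$, then $|a^*(x)|\leq1/j+e^{u(h_j(x))}/(1/s-j)$.
\end{enumerate}

For $t\neq0$ and $s=\|t\|$, apply to $(a,u)$ the maps $P_j^s$, $j<1/s$, in \emph{decreasing} order of $j$. Call the result $(\tilde a,\tilde u)$ and put $\kappa((t,a),u)=((t,\tilde a),\tilde u)$. Put also $\kappa(v,u)=(v,u)$. Then $\kappa$ is a bijection, it fixes the points with $a=0$, and it is a homeomorphism on the open set $\{t\neq0\}$. It remains to check the continuity of $\kappa$ and $\kappa^{-1}$ at a point $(v,u_0)$, along nets with $t\neq0$.

Let $t\to0$ and $u\to u_0$, with $a$ arbitrary. If $x\in X_j$, then by (i) and (iv) the value at $x$ after step $j$ eventually has modulus less than $2/j$. By (ii) this persists in the later steps. So $\tilde a\to0$ by \eqref{often}. Now let $i\in I$ and $y\in W_i$. The difference $u(y)-\tilde u(y)$ is a fixed linear combination of the values of $\log q$, taken from step $i$, on a finite set $N\subseteq X_i$. Each $x\in N$ lies in some $X_j$ with $j>2i$, and step $j$ precedes step $i$. By (iii), eventually $q=1$ on $N$ and $\tilde u(y)=u(y)$. Thus $\kappa$ is continuous.

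Conversely, let $t\to0$, $\tilde a\to0$ and $\tilde u\to u_0$, and take $i$, $y$, $N$ as before. Eventually $|\tilde a|<1/i$ on $N$. By (iii), undoing the steps $j\leq i$ does not change these values, and again $u(y)=\tilde u(y)$. Hence $((t,a),u)\to(v,u_0)$ in $\hG\times L$.

For the last assertion, use the same proof for $A\cong C_p(X\times\NN)$, with $I=\NN$, $X_j=X$, $h_j(x)=(x,j)$ and $W_j=X\times\{j\}$.
\end{proof}

Combining these lemmas with the switching of coordinates familiar from infinite-dimensional topology, cf.\ \cite{AS}, we get a spare copy of $A$.

\begin{lemma}\label{spare}
There is a continuous family of homeomorphisms $\chi_s:T\times A\to T\times A\times A$, $s>0$, such that if $\chi_s(t,a)=(t',z,a')$, then $\|t'-t\|\leq s$, and $t=0$ implies $t'=0$ and $z=0$.
\end{lemma}

\begin{proof}
For $\tau=n+\theta$, where $n\in\NN$ and $0\leq\theta\leq1$, put $c=\cos(\pi\theta/2)$ and $d=\sin(\pi\theta/2)$. Define $U_\tau:A^\NN\to A\times A^\NN$ by
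$$U_\tau((a_i))=\big((-1)^n(ca_n-da_{n+1}),\ (a_1,\dots,a_{n-1},da_n+ca_{n+1},a_{n+2},\dots)\big).$$
The definitions agree at integers and give a continuous family of homeomorphisms. Identify $A$ with $A^\NN$. For $t\neq0$ send $(t,a)$ to $((t,z),a')$, where $(z,a')=U_{1+1/\|t\|}(a)$, and send $(0,a)$ to $(v,a)$. Any given coordinate of $a'$ equals that of $a$ for small $\|t\|$, so this is a homeomorphism $T\times A\to\hG\times A$. Follow it by the map $\kappa:\hG\times A\to\Gamma\times A$ and then by $\beta_s\times\mathrm{id}$.
\end{proof}

\subsection{Storing a function}

Let $A_1=\{f\in A:|f(x)|<1\text{ for all }x\in X\}$. This is a convex set homeomorphic to $A$. Fix a countable $D\subseteq X$ such that $D\cap X_j$ is dense in $X_j$ for all $j$. Call $f:X\to\RR$ \emph{piecewise continuous} if $f\rest X_j$ is continuous for all but finitely many $j$. By \eqref{often}, $f(D\cap B)$ is then dense in $f(B)$ for every open $B\subseteq X$. In this subsection the elements of $R$ are indexed by $I$.

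\begin{lemma}\label{test}
There is a continuous map $\Theta:\RR^D\to C_p(Z)^I$ such that a piecewise continuous $f$ belongs to $A_1$ if and only if $\Theta(f\rest D)\in R$.
\end{lemma}

\begin{proof}
Using a totally bounded metric on $X$, choose open sets $B_k$ with diameters tending to $0$ such that each point lies in infinitely many of them. For $m,k\in\NN$ consider the open sets
\begin{align*}
O_{0,k}&=\{g\in\RR^D:|g(d)|>1-1/k\text{ for some }d\in D\cap B_k\},\\
O_{m,k}&=\{g\in\RR^D:|g(d)-g(d')|>1/m\text{ for some }d,d'\in D\cap B_k\}.
\end{align*}
Let $f$ be piecewise continuous and let $J_m=\{k:f\rest D\in O_{m,k}\}$, $m\geq0$. If $f\in A_1$, then each family $(B_k)_{k\in J_m}$ is locally finite. If $f\notin A_1$, there is a point $x$ at which $|f(x)|\geq1$ or $f$ is discontinuous, and then some $J_m$ contains all $k$ with $x\in B_k$.

As $X\preceq Y$, there are a closed set $C\subseteq Z\times2^\omega\times\NN$ and a continuous surjection $\pi:C\to X$. Let $N_{i,k}$ be the projection to $Z$ of $\pi^{-1}(B_k)\cap(Z\times2^\omega\times\{i\})$. Put $b_{i,k}(z)=(1-k\dist(z,N_{i,k}))^+$, with $b_{i,k}=0$ if $N_{i,k}=\emptyset$. Since $C$ is closed and $2^\omega$ is compact, local finiteness of $(B_k)_{k\in J}$ implies, for each $i$, local finiteness of $(N_{i,k})_{k\in J}$, and hence of $(\{b_{i,k}>0\})_{k\in J}$.

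Let $\xi_{m,k}:\RR^D\to[0,1]$ be continuous and positive exactly on $O_{m,k}$. Let $\varphi:\RR\to[0,1]$ be continuous, equal to $1$ on $[1,2]$ and to $0$ outside $(1/2,4)$. For $i,k\geq1$ and $m,l\geq0$ put
$$\Theta_{i,m,k,l}(g)=2^{-i-m}\,\varphi(2^l\xi_{m,k}(g))\,b_{i,k},$$
and enumerate the quadruples by $I$.

Let $g=f\rest D$. If $k\notin J_m$, then $\varphi(2^l\xi_{m,k}(g))=0$ for all $l$. If $k\in J_m$, this number is nonzero for finitely many $l$ and equals $1$ for some $l$. So $f\in A_1$ implies $\Theta(g)\in R$, as only finitely many pairs $(i,m)$ matter for a given $\varepsilon$. If $f\notin A_1$, take $x$ and $m$ as above and write $x=\pi(z,c,i)$. Infinitely many coordinates of $\Theta(g)$ take the value $2^{-i-m}$ at $z$, so $\Theta(g)\notin R$.
\end{proof}

\begin{lemma}\label{store}
There are maps $e_s:A\times L\to L$ and $r_s:L\to A\times L$, jointly continuous in $s>0$ and the argument, such that $r_s\circ e_s=\mathrm{id}$, and $e_s(a,u)$ has the same $j$-th block as $u$ whenever $j\leq1/s$.
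\end{lemma}

\begin{proof}
For $f\in A_1$ let $\iota(f)$ be equal to $\sum_j2^{-j}F_j(f\rest X_j)$ on $Y$, to $\Theta_j(f\rest D)$ on $Z\times\{1/j\}$, and to $0$ elsewhere. The series converges uniformly, so Lemma \ref{test} gives $\iota(f)\in L$. The map $\iota:A_1\to L$ is continuous.

\medskip
\textbf{Claim.} For each $n$ there is a continuous map $\rho_n:L\to A_1$, depending only on the blocks $j\geq n$, with $\rho_n\circ\iota=\mathrm{id}$.
\medskip

Let $K_N=\bigcup\{X_j:j\in I,\ n\leq j\leq N\}$. We define continuous linear maps $Q_N:L\to A$, depending only on these blocks, such that
$$Q_N(u)=Q_{N-1}(u)\text{ on }K_{N-1},\qquad Q_N(\iota(f))=f\text{ on }K_N.$$
Put $Q_0=0$, and $Q_N=Q_{N-1}$ if $N<n$ or $N\notin I$. Otherwise consider the function $2^N\,u\circ h_N-Q_{N-1}(u)\rest X_N$. Apply to it a continuous linear projection of $C_p(X_N)$ onto the functions vanishing on $X_N\cap K_{N-1}$. Extend the result by zero over $K_N$, then over $X$ by Theorem \ref{dug}, and add it to $Q_{N-1}(u)$. This defines $Q_N(u)$. For $u=\iota(f)$ the projection has no effect, so both conditions hold.

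Define $Q_\tau$ for real $\tau\geq0$ by linear interpolation, and let $Q(u)$ be the pointwise limit of $Q_N(u)$. It is piecewise continuous, and $Q_\tau(u)=Q(u)$ on $K_N$ for $\tau\geq N$. For a dense set $\{z_l:l\in\NN\}\subseteq Z$ put
$$\delta(u)=\sum_{j\geq n}\sum_l2^{-j-l-1}\min\big(1,|\Theta_j(Q(u)\rest D)(z_l)-u(z_l,1/j)|\big).$$
The function $\delta:L\to[0,1/2]$ is continuous and vanishes on $\iota(A_1)$. If $\delta(u)=0$, then $\Theta(Q(u)\rest D)$ differs from an element of $R$ in finitely many coordinates. So it belongs to $R$, and $Q(u)\in A_1$.

Put $\rho_n(u)=Q(u)$ if $\delta(u)=0$. Otherwise let $\rho_n(u)$ be $Q_{1/\delta(u)}(u)$ truncated to the interval $[-1+\delta(u),1-\delta(u)]$. This map is continuous on $\{\delta>0\}$. If $x\in K_N$, then on the whole open set $\{\delta<1/N\}$ the value $\rho_n(u)(x)$ is the truncation of $Q_N(u)(x)$ to that interval. So $\rho_n$ is continuous everywhere, and the Claim follows.

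\medskip
By \eqref{absorb} there is a homeomorphism $\mu:A\times L\to A_1$. Let $\alpha_j(s)=\min(1,(js-1)^+)$ and define $e_s(a,u)\in L$ by
$$e_s(a,u)=(1-\alpha_j(s))\,u+\alpha_j(s)\,\iota(\mu(a,u))\quad\text{on }W_j.$$
If $s>2/n$, then $\alpha_j(s)=1$ for all $j\geq n$, so $\rho_n\circ e_s=\mu$. Take a locally finite partition of unity $(\theta_n)$ on $(0,\infty)$ subordinate to the sets $(2/n,\infty)$, and put $r_s(u)=\mu^{-1}\big(\sum_n\theta_n(s)\rho_n(u)\big)$.
\end{proof}

We now turn these embeddings into a homeomorphism. The three shears below are a form of Klee's trick \cite{Kl}.

\begin{lemma}\label{swap}
There is a homeomorphism $H$ of $\hG\times T^2\times L$ onto itself such that, writing $H(p,\tau,u)=(p',\tau',u')$, we have:
\begin{enumerate}
\item[(H1)] $H(v,0,u)=(v,0,u)$;
\item[(H2)] if $\tau=0$, then $p'=v$;
\item[(H3)] $|p|\leq\|\tau'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
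\textit{Step 1.} For $s>0$ we define a homeomorphism $\Phi_s$ of $A\times T\times L$. Given $(a,t_1,u)$, let $\chi_s(t_1,a)=(t_1',z,a')$. Using \eqref{absorb}, regard $z$ as an element of $A\times L$, and put $m=(a',u)\in A\times L$. Make successively the substitutions
$$z\mapsto z+m,\qquad m\mapsto m+(0,e_s(z))-z,\qquad z\mapsto z-r_s(m_L),$$
where $m=(m_A,m_L)$. Each of them is a homeomorphism of $(A\times L)^2$. Finally, identify the pair $(z,m_A)$ linearly with an element $\tilde a\in A$, and put $\Phi_s(a,t_1,u)=(\tilde a,t_1',m_L)$.

The family $(\Phi_s)$ is continuous. The map $\Phi_s$ moves $t_1$ by at most $s$ and preserves the blocks $j\leq1/s$ of $u$. If $t_1=0$, then $t_1'=0$ and initially $z=0$. The substitutions then turn $(z,m)=(0,m)$ into $(0,(0,e_s(m)))$, so $\tilde a=0$.

Let $\Phi$ be the self-map of $\hG\times T\times L$ which, at a point $((t,a),t_1,u)$ with $t\neq0$, keeps $t$ and applies $\Phi_{\|t\|}$, and which is the identity for $t=0$. Convergence to $v$ in $\hG$ puts no condition on $a$, so the above properties show that $\Phi$ is a homeomorphism. It sends $((t,a),0,u)$ to a point of the form $((t,0),0,\tilde u)$.

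\medskip
\textit{Step 2.} The map $(\beta_1\times\mathrm{id})\circ\kappa$ identifies $\hG\times L$ with $T\times A\times L$ and sends $((t,0),u)$ to $(t,0,u)$. Under this identification, exchanging the two coordinates from $T$ gives a homeomorphism of $\hG\times T\times L$ taking $((t,0),0,u)$ to $(v,t,u)$. Let $G$ be $\Phi$ followed by this exchange. Then
$$G(v,0,u)=(v,0,u),\qquad G(\hG\times\{0\}\times L)\subseteq\{v\}\times T\times L.$$
For $i=1,2$, let $G_i$ be $G$ acting on $\hG\times T^2\times L$ through the $i$-th coordinate of $T^2$. The map $H_0=G_2^{-1}\circ G_1$ satisfies (H1). It satisfies (H2) as well, because $G_1(p,0,u)$ has the form $(v,(t,0),\tilde u)$ and $G_2$ fixes such points. By symmetry, $H_0^{-1}$ also satisfies (H2).

\medskip
\textit{Step 3.} Let $\omega(p',\tau',u')=|p|$, where $p$ is the first coordinate of $H_0^{-1}(p',\tau',u')$. This continuous function vanishes for $\tau'=0$. Let $\Lambda$ keep $p'$, $u'$ and the direction of $\tau'$, and replace the length of $\tau'$ by
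$$\|\tau'\|+\max_{0\leq\theta\leq1}\omega(p',\theta\tau',u').$$
The new length is continuous in all variables, vanishes for $\tau'=0$, and on each ray grows at least as fast as $\|\tau'\|$. Hence $\Lambda$ is a homeomorphism fixing the points with $\tau'=0$, and $H=\Lambda\circ H_0$ satisfies (H1)--(H3).
\end{proof}

\subsection{End of the proof}\label{end}

\begin{proof}[Proof of Theorem \ref{factor}]
Let $H_k$ be given by Lemma \ref{swap} for $I=I_k$. For $u\in L_\NN$, let $u_k\in L_{I_k}$ consist of the blocks of $u$ indexed by $I_k$. This identifies $L_\NN$ with a subspace of $\prod_kL_{I_k}$ which is invariant under changes of finitely many coordinates. For $(p_0,(\tau_k),(u_k))\in\hG\times\Sigma\times L_\NN$ define recursively
\begin{equation}\label{recursion}
(p_k,\tau_k',u_k')=H_k(p_{k-1},\tau_k,u_k),\qquad k\in\NN.
\end{equation}
Suppose that $\tau_k=0$ for $k\geq N$. Then $p_N=v$ by (H2), and by (H1) we have $p_k=v$, $\tau_k'=0$ and $u_k'=u_k$ for $k>N$. So
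$$\Omega(p_0,(\tau_k),(u_k))=((\tau_k'),(u_k'))$$
defines a map $\Omega:\hG\times\Sigma\times L_\NN\to\Sigma\times L_\NN$. It is continuous, since each of its coordinates is.

Reading \eqref{recursion} backwards, we see that for every $N$
\begin{equation}\label{back}
(p_0,(\tau_k,u_k)_{k\leq N})\mapsto(p_N,(\tau'_k,u'_k)_{k\leq N})\quad\text{is a homeomorphism.}
\end{equation}
As $p_N=v$ for large $N$, the map $\Omega$ is injective. It is also onto. Indeed, if $\tau_k'=0$ for $k>N$, invert \eqref{back} with $p_N=v$, and put $(\tau_k,u_k)=(0,u_k')$ for $k>N$.

Consider a net converging to a point of $\Sigma\times L_\NN$, and any $N$ such that $\tau'_{N+1}=0$ at this point. By (H3), $|p_N|\leq\|\tau'_{N+1}\|$. So $p_N=v$ at the limit point, and $p_N\to v$ in $\hG$ along the net. By \eqref{back}, the coordinates $p_0$ and $(\tau_k,u_k)_{k\leq N}$ converge to their values at the limit point. Since $N$ can be arbitrarily large, $\Omega^{-1}$ is continuous.

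Together with Lemmas \ref{delete} and \ref{cone}, this gives
$$\Sigma\times L_\NN\approx\hG\times\Sigma\times L_\NN\approx A\times T\times\Sigma\times L_\NN.$$
By \eqref{reserve}, $\Sigma\times L_\NN$ is a topological factor of $C_p(Y)$, hence so is $A$. Since $A\cong A\times A$, we conclude that $A\times C_p(Y)\approx C_p(Y)$.
\end{proof}

\begin{col}\label{general}
Let $X$ and $Y$ be admissible and repetitive. Then $C_p(X)\approx C_p(Y)$ if and only if $X\equiv Y$.
\end{col}

\begin{proof}
Necessity follows from Proposition \ref{necessity}. If $X\equiv Y$, then Theorem \ref{factor} gives $C_p(X)\approx C_p(X)\times C_p(Y)\approx C_p(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $X\equiv X\times\NN\equiv X\times S$ and $C_p(X)^\NN\cong C_p(X\times\NN)$. By Lemma \ref{admissible} and Corollary \ref{borel}, Corollary \ref{general} applies to $X$ and $Y$ in (a), to $X\times\NN$ and $Y\times\NN$ in (b), and to $X\times S$ and $Y\times S$ in (c).
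\end{proof}

\begin{proof}[Proof of Corollary \ref{models}]
Let $M$ be one of the listed spaces. It is infinite, Polish and self-similar. By the standard embedding theorems, the countable sum theorem for dimension zero and the Hurewicz theorem, the corresponding condition says exactly that $X$ is separable, $X\preceq M$, and $X$ contains a closed copy of $M$.

If this condition holds, then $X\equiv M$. Both spaces are analytic and nondiscrete, and both are repetitive by Lemma \ref{selfsimilar}. So Corollary \ref{general} applies.

Conversely, let $C_p(X)\approx C_p(M)$. A space and its function space have the same network weight \cite[Ch.\ I]{A2}, so $X$ is separable. Proposition \ref{necessity} gives $X\equiv M$. By the Baire theorem, one of the closed sets witnessing $M\preceq X$ has nonempty interior in $M$. Hence $X$ contains a closed copy of $M$.
\end{proof}

\section{Remarks and problems}

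\subsection{Further consequences}

By Corollary \ref{models}, each of the spaces $2^\omega$, $[0,1]^n$, $\PP$ is $t$-equivalent to its product with $\QQ$. In the first two cases no uniform homeomorphism exists, since uniform homeomorphisms of function spaces preserve compactness \cite{U}.

G\'orak, Krupski and Marciszewski \cite{GKM} showed that $C_p(X)$ is uniformly homeomorphic to its square for every infinite zero-dimensional Polish $X$. We can list the topological types of these function spaces.

\begin{fact}
Every infinite zero-dimensional Polish space is $t$-equivalent to exactly one of $\NN$, $S$, $2^\omega$, $\PP$.
\end{fact}

\begin{proof}
A countable nondiscrete space is $\equiv S$, so Theorem \ref{main}(a) applies to it. Uncountable spaces are covered by Corollary \ref{models}. Proposition \ref{necessity} separates all pairs from the list except $\NN$ and $S$. Finally, $\RR^\NN$ is completely metrizable and $\sigma^\NN$ is not.
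\end{proof}

\begin{fact}
If $X$ is nondiscrete and $\sigma$-compact, there is a metrizable compactum $K$ with $C_p(X)^\NN\approx C_p(K)$. If $X$ is also repetitive, then $C_p(X)\approx C_p(K)$.
\end{fact}

\begin{proof}
Write $X=\bigcup_nK_n$ with $K_n$ compact, and let $K$ be the one-point compactification of $\bigoplus_n(K_n\times\NN)$. Then $K$ is repetitive and $K\equiv X\equiv X\times\NN$. Apply Corollary \ref{general}.
\end{proof}

Proposition \ref{necessity} and Theorem \ref{factor} also show that, for admissible and repetitive $Y$, every space $C_p(X)$ homeomorphic to a retract of $C_p(Y)$ is a topological factor of $C_p(Y)$.

\subsection{Spaces which are not repetitive}

The relation $\equiv$ does not record how many times a piece occurs in a space, and the example from \cite{KM} shows that this number can matter. We do not know whether keeping track of it is enough.

\begin{question}
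Let $h:X\to Y$ be a bijection between nondiscrete $\sigma$-compact metrizable spaces. Suppose that $X$ is a countable union of compact sets on which $h$ is continuous. Must $X$ and $Y$ be $t$-equivalent?
\end{question}

Analyticity entered the proof of Theorem \ref{main}(b) only through Lemma \ref{admissible}. By Corollary \ref{general}, it could be dropped if the next question had a positive answer.

\begin{question}
Is $C_p(X)^\NN$ homeomorphic to $C_p(X\times S)$ for every nondiscrete separable metrizable space $X$?
\end{question}

\end{document}
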